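\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ent}{\mathcal{E}}

\begin{document}

\title[A short proof for the large amplitude problem]{A short proof for the large amplitude problem of the Boltzmann equation with soft potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko, Lee and Park proved global well-posedness and sub-exponential relaxation for the cutoff Boltzmann equation with soft potential on the torus, for initial data of arbitrary weighted $L^\infty$ amplitude and small relative entropy. We give a short proof of their theorem. One pointwise inequality bounds the linear and the quadratic collision terms together by a weighted $L^p$ norm in velocity. One continuity argument then gives existence and decay at the same time, with no appeal to a small data theorem.
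\end{abstract}

\keywords{Boltzmann equation, soft potential, large amplitude initial data, relative entropy}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A dilute gas in the periodic box $\T^3=\R^3/\Z^3$ is described by a density $F(t,x,v)\ge0$ of particles with position $x\in\T^3$ and velocity $v\in\R^3$. It evolves by the Boltzmann equation
\begin{equation}\label{BE}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
Here $Q(F_1,F_2)=Q_+(F_1,F_2)-R(F_1)F_2$, with
\[
Q_+(F_1,F_2)(v)=\iint_{\R^3\times\Sp^2}B\,F_1(u')F_2(v')\,d\omega du,\qquad
R(F_1)(v)=\iint_{\R^3\times\Sp^2}B\,F_1(u)\,d\omega du,
\]
and $u'=u+((v-u)\cdot\omega)\omega$, $v'=v-((v-u)\cdot\omega)\omega$. In particular $|u'|^2+|v'|^2=|u|^2+|v|^2$. Let $\theta\in[0,\pi]$ be the angle between $v-u$ and $\omega$. We consider soft potentials with Grad's cutoff,
\begin{equation}\label{kernel}
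B=|v-u|^\gamma q_0(\theta),\qquad -3<\gamma<0,\qquad 0\le q_0(\theta)\le C|\cos\theta|,
\end{equation}
where $q_0$ is not almost everywhere zero. The distance from $F$ to the equilibrium $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ is measured by the relative entropy
\[
\Ent(F)=\iint_{\T^3\times\R^3}\Big(\frac F\mu\ln\frac F\mu-\frac F\mu+1\Big)\mu\,dxdv .
\]

For general data, DiPerna and Lions \cite{DL} constructed renormalized solutions, and Desvillettes and Villani \cite{DV} proved relaxation under a priori smoothness assumptions. Near $\mu$, soft potentials were treated by Caflisch \cite{Caf}, Guo \cite{Guo03}, and Strain and Guo \cite{SG}. Liu and Yang \cite{LY} extended to them the $L^2$--$L^\infty$ method of Guo \cite{Guo10}.

Duan, Huang, Wang and Yang \cite{DHWY} were the first to allow perturbations of large $L^\infty$ amplitude, assuming that the entropy and an $L^1_xL^\infty_v$ norm are small. Boundary problems followed in \cite{DW,DHWZ,DKL}, and other function spaces in \cite{Li,Cao}. Ko, Lee and Park \cite{KLP} showed that for soft potentials on $\T^3$ small entropy suffices, and that the solution decays in a weighted norm. Kim and Ko \cite{KK} recently obtained an $L^p_vL^\infty_x$ version. Both \cite{KLP} and \cite{KK} decompose the kernel of the linearized operator, follow the solution until it has become small, and then apply a separate small data theorem. We prove the theorem of \cite{KLP} without these steps.

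\subsection{Perturbation framework}
With $F=\mu+\sqrt\mu f$, equation \eqref{BE} becomes
\begin{equation}\label{feq}
\p_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)=\nu f-Kf$. The collision frequency $\nu=R(\mu)$ is comparable to $\jb v^\gamma$, where $\jb v=(1+|v|^2)^{1/2}$. More generally,
\begin{equation}\label{conv}
\int_{\R^3}|v-u|^{-\alpha}e^{-|u|^2/6}\,du\le C_\alpha\jb v^{-\alpha},\qquad 0\le\alpha<3 .
\end{equation}
The datum has the mass, momentum and energy of $\mu$ when
\begin{equation}\label{moments}
\iint_{\T^3\times\R^3}(1,v,|v|^2)\sqrt\mu\,f_0\,dxdv=0 .
\end{equation}
Throughout, $0<q<1$, $\beta\ge\frac12$, $0\le\vartheta<-\frac2\gamma$, and
\[
w(t,v)=\jb v^{2\beta}\exp\Big\{\frac q8\Big(1+\frac1{(1+t)^{\vartheta}}\Big)|v|^2\Big\},\qquad
\rho=1+\frac{(1+\vartheta)\gamma}{2-\gamma}\in(0,1).
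\]
The initial weight $w_0=\jb v^{2\beta}e^{q|v|^2/4}$ does not depend on $\vartheta$, and $e^{q|v|^2/8}\le w\le w_0$.

A \emph{solution} satisfies \eqref{BE} integrated along the lines $s\mapsto(s,x-(t-s)v,v)$, and has $\jb v^{2\beta}f$ bounded on compact time intervals. We fix a Borel representative of $f_0$ for which the assumed bounds hold everywhere. The solution built in Appendix \ref{app} then satisfies the equation along every line, so all our pointwise estimates hold everywhere.

We write $\|\cdot\|$ for the norm of $L^2(\T^3\times\R^3)$, $\|g\|_\nu=\|\sqrt\nu g\|$, and $\|\cdot\|_\infty$ for the supremum norm. Constants $c,C,C_0,C_1,\dots$ depend only on $B,q,\beta,\vartheta$, unless a further dependence is shown.

\subsection{Main result and scheme of the proof}

\begin{theorem}\label{main}
Let $0<\vartheta<-\frac2\gamma$. There are $C_0,\lambda_0>0$ with the following property. For every $M_0>0$ there is $\epsilon_0>0$ such that, if $F_0=\mu+\sqrt\mu f_0\ge0$ satisfies \eqref{moments} and
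\begin{equation}\label{data}
\|w_0f_0\|_\infty\le M_0,\qquad \Ent(F_0)\le\epsilon_0,
\end{equation}
then \eqref{BE} has a unique global solution $F=\mu+\sqrt\mu f\ge0$, and
\begin{equation}\label{decay}
\|wf(t)\|_\infty\le C_0M_0\,e^{C_0M_0}\,e^{-\lambda_0t^\rho},\qquad t\ge0 .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{KLP}, with the same weight and the same $\rho$, and with $\beta\ge\frac72$ relaxed to $\beta\ge\frac12$. As $\lambda_0\le\frac12$ below, \eqref{decay} implies the bound $(4CM_0e^{4CM_0/(\lambda_0\rho)}+4M_0)e^{-\lambda_0t^\rho}$ stated there.

The arXiv version of that statement needs three corrections. Its inequality $\rho-1>0$ is a misprint for $\rho>0$. It also omits the momentum from \eqref{moments}, and it admits $\vartheta=0$. In these last two cases the decay is false, but everything else remains true.

\begin{proposition}\label{border}
\textup{(a)} For every $M_0>0$ there is $\epsilon_0>0$ such that each $F_0\ge0$ satisfying \eqref{data}, with no condition on its moments, has a unique global solution $F\ge0$. Moreover $\sup_{t\ge0}\|w_0f(t)\|_\infty\le C(M_0)$.

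\textup{(b)} If $\vartheta=0$, or if the momentum is left out of \eqref{moments}, then for all $M_0,\epsilon_0>0$ there are data satisfying the remaining hypotheses of Theorem \ref{main} with $\inf_{t\ge0}\|wf(t)\|_\infty>0$.
\end{proposition}

The proof of Theorem \ref{main} runs as follows. Let $E(t)\approx e^{-\lambda_0t^\rho}$ be the expected rate, let $H=|wf|/E$, and let $m(t,x)$ be a weighted $L^p_v$ norm of $H$. We assume $H\le A$ and improve this bound in three steps.
\begin{enumerate}
\item The ratio $\|f(t)\|/E(t)$ is small. Entropy gives this on a long initial interval. Afterwards the linear dissipation preserves it, because the quadratic term is $O(E^2)$.
\item Hence $m\le CM_0$. Indeed the collision terms are bounded by $m$, so one velocity integration in Duhamel's formula turns them into an integral over phase space.
\item With $m\le CM_0$ the inequality for $H$ is linear, and Gronwall's lemma gives $H\le CM_0e^{CM_0}$.
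\end{enumerate}
Apart from the basic symmetries of $Q$, the only result we quote is the coercivity \eqref{coer} of $L$ in the velocity variable.

Most of the ingredients have precedents. The weight $w$ and the bound \eqref{nutilde} come from \cite{DYZ,LY}. Estimates of $\Gamma$ by an $L^\infty_v$ norm times an integral norm, and Duhamel's formula for a velocity average, appear in \cite{DHWY}. Our proof of Lemma \ref{collision} adapts theirs; see also \cite{DW,KLP,KK}. The substitution $y=x-(t-s)v$ goes back to \cite{Vid,Guo10}, and the final Gronwall step is as in \cite{DW,KLP}. Lemma \ref{linear} uses Haraux's comparison of a damped flow with the undamped one \cite{Har}, which Tran \cite{Tran} applied to the linearized Boltzmann equation, together with the Plancherel computation behind velocity averaging \cite{GLPS}. Trading velocity weight for decay is the idea of \cite{Caf,SG}. The simplification here comes from estimating $K$ and $\Gamma$ by a single inequality, and from putting the decay rate into the a priori assumption.

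\section{Preliminaries}

\subsection{Operator $L$}
Let $P$ be the orthogonal projection of $L^2_v$ onto the span of $\sqrt\mu$, $v_i\sqrt\mu$, $|v|^2\sqrt\mu$, and let $e_1,\dots,e_5$ be an orthonormal basis of this span. It is classical \cite{Guo03} that $L$ is bounded and self-adjoint on $L^2_v$, and that
\begin{equation}\label{coer}
\int_{\R^3}g\,Lg\,dv\ge c\int_{\R^3}\nu\,|(I-P)g|^2\,dv .
\end{equation}

\begin{remark}
This is often stated for $q_0>0$. It rests on the compactness of $K$ relative to $\nu$, which uses only the upper bound in \eqref{kernel}, and on the description of $\ker L$, which is the same for every nonzero $q_0$. Indeed, let $\sqrt\mu\phi\in\ker L$. Any mollification of $\phi$ satisfies $\phi(u+y)+\phi(u+z)=\phi(u)+\phi(u+y+z)$ for all $u$ and all $y\perp z$ with some fixed ratio $|z|/|y|\in(0,\infty)$. Letting $y,z\to0$ shows that its Hessian is everywhere a multiple of the identity, and hence is constant.
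\end{remark}

Let $U(t)g=g(x-tv,v)$ be free transport, which preserves $\|\cdot\|$ and $\|\cdot\|_\nu$. Let $S(t)$ be the contraction semigroup on $L^2_{x,v}$ generated by $-v\cdot\nabla_x-L$.

\begin{lemma}\label{linear}
There are $\tau,c>0$ such that every $g\in L^2_{x,v}$ with $\int_{\T^3}Pg\,dx=0$ satisfies
\[
\|S(\tau)g\|^2\le\|g\|^2-c\|g\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
Write $g=\sum_{k\in\Z^3}g_k(v)e^{2\pi ik\cdot x}$. The mode $k=0$ does not contribute to $PU(t)g$. For $k\ne0$, Plancherel's theorem in one variable and the Cauchy--Schwarz inequality give
\[
\int_\R\Big|\int_{\R^3}e^{-2\pi itk\cdot v}g_ke_j\,dv\Big|^2dt
=\frac1{|k|}\int_\R\Big|\int_{\{v\cdot k=|k|r\}}g_ke_j\Big|^2dr\le C\int_{\R^3}\nu|g_k|^2\,dv,
\]
because the integrals of $e_j^2/\nu$ over planes are uniformly bounded. Summing over $j$ and $k$, we get $\int_\R\|PU(t)g\|_\nu^2\,dt\le C_*\|g\|_\nu^2$. Therefore
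\[
\tau\|g\|_\nu^2=\int_0^\tau\|U(t)g\|_\nu^2\,dt\le2\int_0^\tau\|(I-P)U(t)g\|_\nu^2\,dt+2C_*\|g\|_\nu^2 .
\]
With $\tau=2C_*+1$, this and \eqref{coer} yield
\begin{equation}\label{obs}
\|g\|_\nu^2\le C\int_0^\tau\|L^{1/2}U(t)g\|^2\,dt .
\end{equation}
Let $D=\int_0^\tau\|L^{1/2}S(t)g\|^2dt$, so that $\|g\|^2-\|S(\tau)g\|^2=2D$. Since $L^{1/2}$ is bounded, Duhamel's formula gives
\[
\|U(t)g-S(t)g\|\le\int_0^\tau\|LS(s)g\|\,ds\le CD^{1/2},\qquad 0\le t\le\tau .
\]
So the right side of \eqref{obs} is at most $CD$.
\end{proof}

\subsection{Collision terms}
Fix $p=3+\frac5{3+\gamma}$, and let $p'$ be its conjugate exponent. For a function $h$ of $v$, put
\[
[h]=\Big(\int_{\R^3}|h(v)|^p\jb v^{-5}\,dv\Big)^{1/p}\le C\|h\|_\infty .
\]

\begin{lemma}\label{collision}
Let $W=\sqrt\mu\,\jb v^{-2\beta}e^{-a|v|^2}$ with $0\le a\le q/4$. Then, uniformly in $a$,
\[
|Q_+(Wh_1,Wh_2)|+|Q_+(Wh_2,Wh_1)|\le C\nu W\|h_1\|_\infty[h_2],\qquad |R(Wh_2)|\le C\nu[h_2].
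\]
\end{lemma}

\begin{proof}
We have $|u'-u|=|v-u||\cos\theta|$ and $|v'-u|=|v-u|\sin\theta$. Applying $\jb{y+z}\le\sqrt2\jb y\jb z$ twice, we obtain
\[
\jb v|\cos\theta|\le2\jb u^2\jb{u'},\qquad \jb v\sin\theta\le2\jb u^2\jb{v'} .
\]
Conservation of energy gives $\jb v\le\jb{u'}\jb{v'}$. Since $2\beta\ge1$, it follows that
\[
\frac{W(u')W(v')}{W(v)}\le e^{-|u|^2/4}\frac{\jb v}{\jb{u'}\jb{v'}}\le\frac{4\jb u^4e^{-|u|^2/4}}{\jb v|\cos\theta|\sin\theta}.
\]
With $G(u)=e^{-|u|^2/5}$, we conclude from \eqref{kernel} that
\[
|Q_+(Wh_1,Wh_2)|\le\frac{CW(v)}{\jb v}\iint|v-u|^\gamma|h_1(u')h_2(v')|\,G(u)\,\frac{d\omega}{\sin\theta}\,du .
\]
The last integral is symmetric in $h_1,h_2$. To see this, restrict to $\theta<\pi/2$, as the integrand is even in $\omega$. In polar coordinates about $v-u$, the map $(\theta,\varphi)\mapsto(\frac\pi2-\theta,\varphi+\pi)$ exchanges $u'$ and $v'$ and preserves $d\omega/\sin\theta=d\theta d\varphi$. So the first claim reduces to
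\begin{equation}\label{J}
J:=\iint\frac{|v-u|^\gamma}{\sin\theta}|h_2(v')|\,G(u)\,d\omega du\le C\jb v^{\gamma+1}[h_2].
\end{equation}

Put $\alpha=(\frac2p-\gamma)p'$, and note that $\alpha<3$ because $p(3+\gamma)>5$. Since $|v'-v|=|v-u||\cos\theta|$, H\"older's inequality gives $J\le J_1^{1/p'}J_2^{1/p}$, where
\[
J_1=\iint\frac{|v-u|^{-\alpha}\jb{v'}^{5p'/p}}{|\cos\theta|^{2p'/p}(\sin\theta)^{p'}}\,G(u)\,d\omega du,\qquad
J_2=\iint|v'-v|^2\frac{|h_2(v')|^p}{\jb{v'}^{5}}\,G(u)\,d\omega du .
\]
As $p>3$, we have $2p'/p<1$ and $p'<2$, so the angular factor in $J_1$ is integrable. Using $\jb{v'}\le\jb u\jb v$ and \eqref{conv}, we find $J_1^{1/p'}\le C\jb v^{\gamma+3/p}\le C\jb v^{\gamma+1}$.

In $J_2$, fix $\omega$ and write $u=v+r\omega+z$ with $r\in\R$ and $z\perp\omega$. Then $v'=v+r\omega$, and the integral of $G$ in $z$ is bounded. Hence
\[
J_2\le C\int_{\Sp^2}\int_\R\frac{|h_2(v+r\omega)|^p}{\jb{v+r\omega}^5}\,r^2\,drd\omega=2C[h_2]^p,
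\]
which proves \eqref{J}. The bound for $R$ follows directly from H\"older's inequality and \eqref{conv}, since $W(u)\le e^{-|u|^2/4}$ and $|\gamma|p'<3$.
\end{proof}

Because $q<1$, we have $\mu\le CW$. Lemma \ref{collision} therefore applies to the linear terms as well as to the quadratic one. We also record its consequence
\begin{equation}\label{bilinear}
|Q_+(Wh_1,Wh_2)|+|R(Wh_1)Wh_2|\le CW\|h_1\|_\infty\|h_2\|_\infty .
\end{equation}

\subsection{Relative entropy}
Solutions have Gaussian decay in $v$, so they conserve mass, momentum and energy. Nonnegative solutions also satisfy the $H$-theorem, $\Ent(F(t))\le\Ent(F_0)$. To justify it where $F$ vanishes, put $F_\delta=F+\delta\mu$. By \eqref{bilinear}, $|Q(F,F)-Q(F_\delta,F_\delta)|=O(\delta\sqrt\mu)$, so
\[
\frac d{dt}\Ent(F_\delta)=\iint Q(F_\delta,F_\delta)\ln\frac{F_\delta}\mu\,dxdv+O(\delta|\ln\delta|)\le O(\delta|\ln\delta|),
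\]
and we let $\delta\to0$.

\begin{lemma}\label{entropy}
For all $A,\sigma>0$ there is $\epsilon>0$ such that every nonnegative solution with $\Ent(F_0)\le\epsilon$ satisfies $\|f(t)\|\le\sigma$ at each time at which $\|wf(t)\|_\infty\le A$.
\end{lemma}

\begin{proof}
From $\ln\sqrt s\ge1-1/\sqrt s$ we get $s\ln s-s+1\ge(\sqrt s-1)^2$. Thus $\|\sqrt{F(t)}-\sqrt\mu\|^2\le\epsilon$. For $|v|\le N$ we have $|f|=(1+\sqrt{F/\mu})\,|\sqrt F-\sqrt\mu|\le C_{A,N}|\sqrt F-\sqrt\mu|$. Hence
\[
\|f(t)\|^2\le C_{A,N}^2\,\epsilon+A^2\int_{|v|>N}e^{-q|v|^2/4}\,dv .
\]
Choose $N$ large and then $\epsilon$ small.
\end{proof}

\section{A priori estimate}

Let $F\ge0$ be a solution on $[0,T]$ with $\|w_0f_0\|_\infty\le M_0$. Put $h=wf$ and $W=\sqrt\mu/w$, so that $F=\mu+Wh$. Since $Q_+(\mu,\mu)=\nu\mu$, equation \eqref{BE} reads
\[
\p_th+v\cdot\nabla_xh+\tilde\nu h=\mathcal N,\qquad \tilde\nu=\nu+\frac{\vartheta q|v|^2}{8(1+t)^{1+\vartheta}},
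\]
where
\[
\mathcal N=W^{-1}\big\{Q_+(F,Wh)+Q_+(Wh,\mu)-R(Wh)F\big\}.
\]
Both $F$ and $\mu$ are at most $(C+\|h(t)\|_\infty)W$. Lemma \ref{collision} therefore gives
\begin{equation}\label{source}
|\mathcal N(t,x,v)|\le C_1\nu(v)\,(1+\|h(t)\|_\infty)\,[h(t,x,\cdot)] .
\end{equation}

Suppose $\vartheta>0$ and let $r=(1+t)^{(1+\vartheta)/(2-\gamma)}$. The first term of $\tilde\nu$ is at least $cr^\gamma$ for $|v|\le r$, and the second is at least $cr^\gamma$ for $|v|\ge r$. Since $r^\gamma=(1+t)^{\rho-1}$ and $\tilde\nu\ge\nu$, there is $\lambda_0\in(0,\frac12]$ with
\begin{equation}\label{nutilde}
\tilde\nu\ge\tfrac12\nu+\lambda_0\rho(1+t)^{\rho-1}.
\end{equation}
If $\vartheta=0$, then \eqref{nutilde} holds with $\lambda_0=0$. In either case, define
\[
E(t)=e^{-\lambda_0((1+t)^\rho-1)},\qquad H=\frac{|h|}{E},\qquad m(t,x)=[H(t,x,\cdot)],\qquad Z(t)=\sup_{s\le t}\|H(s)\|_\infty .
\]
Duhamel's formula, \eqref{source} and \eqref{nutilde} yield our basic inequality:
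\begin{equation}\label{master}
H(t,x,v)\le M_0e^{-\nu t/2}+C_1\int_0^t\nu e^{-\nu(t-s)/2}\big(1+E(s)Z(s)\big)\,m(s,x-(t-s)v)\,ds .
\end{equation}
In the rest of this section we assume
\begin{equation}\label{apriori}
Z(T)\le A .
\end{equation}
None of the choices below depends on $T$.

\begin{proposition}\label{L2}
Let $\vartheta>0$ and assume \eqref{moments}. For all $A,\eta>0$ there is $\epsilon_0>0$ such that \eqref{apriori} and $\Ent(F_0)\le\epsilon_0$ imply
\begin{equation}\label{small}
\|f(t)\|\le\eta AE(t),\qquad 0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{apriori}, $|f|\le AEe^{-q|v|^2/8}$. Together with \eqref{bilinear}, this gives
\[
\|f\|^2\le\|\nu^{-1/2}f\|\,\|f\|_\nu\le CAE\|f\|_\nu,\qquad \|\Gamma(f,f)\|\le CA^2E^2 .
\]
The conservation laws allow us to apply Lemma \ref{linear} to $f(t)$. Writing $\|f(t)\|=yAE(t)$, we obtain
\[
\|S(\tau)f(t)\|^2\le(y^2-c_1y^4)A^2E(t)^2 .
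\]
We may assume $2c_1\eta^2\le1$, so that $y^2-c_1y^4$ is increasing on $[0,\eta]$. If \eqref{small} holds at a time $t\le T-\tau$, then Duhamel's formula for \eqref{feq} gives
\[
\|f(t+\tau)\|\le\Big(\eta\sqrt{1-c_1\eta^2}+CAE(t)\Big)AE(t).
\]
As $t\to\infty$ we have $E(t)\to0$ and $E(t+\tau)/E(t)\to1$, because $0<\rho<1$. So there is $T_1=T_1(A,\eta)$ such that, for $t\ge T_1$, the bound \eqref{small} passes from $t$ to $t+\tau$. On the remaining interval $t\le T_1+\tau$ it follows from Lemma \ref{entropy} with $\sigma=\eta AE(T_1+\tau)$.
\end{proof}

\begin{proposition}\label{average}
Let $\vartheta\ge0$. For all $A,\kappa>0$ there is $\eta>0$ such that \eqref{apriori} and \eqref{small} imply
\[
m(t,x)\le M_0[e^{-\nu t/2}]+\kappa,\qquad 0\le t\le T,\quad x\in\T^3 .
\]
\end{proposition}

\begin{proof}
Let $r>0$. As $v$ runs over a unit cube, $x-rv$ covers $\T^3$ at most $(1+r)^3$ times, with Jacobian $r^3$. Summing over cubes, we get for every $\phi\ge0$ on $\T^3$
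\begin{equation}\label{cover}
\int_{\R^3}\phi(x-rv)\jb v^{-4}\,dv\le C\Big(1+\frac1r\Big)^3\int_{\T^3}\phi(y)\,dy .
\end{equation}
With $\delta=\frac1{3p}$ we also have
\[
\nu e^{-\nu r/2}\le C\nu^{-\delta}(1+r)^{-1-\delta}\le C\jb v^{1/p}(1+r)^{-1-\delta}.
\]
Now take the norm $[\,\cdot\,]$ in \eqref{master} and set $r=t-s$. Minkowski's inequality and \eqref{cover} with $\phi=m(s)^p$ give
\[
m(t,x)\le M_0[e^{-\nu t/2}]+C(1+A)\sup_{s\le t}\|m(s)\|_{L^p(\T^3)}\int_0^\infty\frac{(1+1/r)^{3/p}}{(1+r)^{1+\delta}}\,dr .
\]
The integral converges because $p>3$. Finally, use \eqref{apriori} for $|v|>N$, and $H^p\le A^{p-2}w_0^2f^2/E^2$ with \eqref{small} for $|v|\le N$. This gives
\[
\|m(s)\|_{L^p(\T^3)}^p=\iint H^p\jb v^{-5}\,dxdv\le A^p\big(CN^{-2}+C_N\eta^2\big).
\]
Choose $N$ large and then $\eta$ small.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
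Suppose that $Z(T)\le A$. Take $\eta$ from Proposition \ref{average} with $\kappa=M_0$, and then $\epsilon_0$ from Proposition \ref{L2}. We obtain $m\le CM_0$ on $[0,T]\times\T^3$. Since $\nu$ is bounded and $\int_0^t\nu e^{-\nu(t-s)/2}ds\le2$, inequality \eqref{master} becomes
\[
Z(t)\le CM_0+CM_0\int_0^tE(s)Z(s)\,ds .
\]
As $E$ is integrable on $[0,\infty)$, Gronwall's lemma gives $Z(T)\le C_2M_0e^{C_2M_0}$, where $C_2\ge1$ is independent of $A$, $M_0$ and $T$. We fix $A=4C_2M_0e^{C_2M_0}$. Then $\epsilon_0$ is determined by $M_0$, and we have proved
\begin{equation}\label{improve}
Z(T)\le A\quad\Longrightarrow\quad Z(T)\le A/4 .
\end{equation}

Let $t_*\le1$ be the lifespan given by Lemma \ref{local} for $M=A$. Suppose that a nonnegative solution exists on $[0,T]$ with $Z(T)\le A/4$, as is the case for $T=0$. Apply Lemma \ref{local} at time $T$, with the weight frozen at $w(T,\cdot)$. It extends the solution to $[0,T+t_*]$, and for $T\le t\le T+t_*$
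\[
\|w(t)f(t)\|_\infty\le\|w(T)f(t)\|_\infty\le\tfrac12AE(T)\le AE(t),
\]
because $E(T)/E(T+1)\le e^{\lambda_0}\le2$. By \eqref{improve}, $Z(T+t_*)\le A/4$. By induction the solution is global, and
\[
\|wf(t)\|_\infty\le\tfrac14AE(t)\le2C_2M_0e^{C_2M_0}e^{-\lambda_0t^\rho}.
\]
Uniqueness is part of Lemma \ref{local}.
\end{proof}

It remains to treat the two cases excluded from the theorem.

\begin{proof}[Proof of Proposition \ref{border}]
(a) Take $\vartheta=0$, so that $w=w_0$ and $E\equiv1$, and suppose that $Z(T)\le A$. Now \eqref{small} follows directly from Lemma \ref{entropy}, so Proposition \ref{average} applies with $\kappa=\frac1{8C_1}$ if $\epsilon_0$ is small. By dominated convergence there is $T_0=T_0(M_0)$ with $M_0[e^{-\nu T_0/2}]\le\kappa$. Thus $m\le C(1+M_0)$ at all times, and $m\le\frac1{4C_1}$ for $t\ge T_0$. From \eqref{master},
\[
Z(t)\le M_0+\tfrac12(1+Z(t))+C(1+M_0)\int_0^{\min\{t,T_0\}}(1+Z(s))\,ds .
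\]
Gronwall's lemma bounds $Z(T)$ by some $A_0(M_0)\ge M_0$ independent of $A$ and $T$. Hence \eqref{improve} holds with $A=4A_0$, and the solution is continued as above.

(b) Consider $f_0=\delta\phi(v)$ for one of the following two functions:
\[
\phi=v_1\mathbf 1_{\{|v|\le1\}}\qquad\text{or}\qquad\phi=w_0^{-1}-\psi .
\]
Here $\psi$ is bounded, radial and compactly supported, and is chosen so that \eqref{moments} holds. For small $\delta>0$ we have $F_0\ge0$ and $\|w_0f_0\|_\infty=O(\delta)$. Also $\Ent(F_0)=O(\delta)$, by convexity. So part (a) provides a global solution.

The first datum has the mass and energy of $\mu$ but nonzero momentum. The momentum is conserved and is bounded by $C\|wf(t)\|_\infty$, so this norm stays away from zero.

For the second datum, let $\vartheta=0$. By Lemma \ref{collision} and part (a), $R(F)\le C'\nu$ for some $C'$. Then \eqref{lower} gives $F(t,x,v)\ge F_0(v)e^{-C'\nu(v)t}$. Outside the support of $\psi$ this implies
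\[
w_0f(t,x,v)\ge\delta e^{-C'\nu(v)t}-w_0(v)\sqrt{\mu(v)} .
\]
The right side tends to $\delta$ as $|v|\to\infty$. Hence $\|wf(t)\|_\infty\ge\delta$ for every $t$.
\end{proof}

\appendix

\section{Local Existence and Uniqueness}\label{app}

\begin{lemma}\label{local}
Let $W$ be as in Lemma \ref{collision}, and let $F_0=\mu+Wh_0\ge0$ with $\|h_0\|_\infty\le M$. There is $t_*=c/(1+M)\le1$, with $c$ independent of $a$, such that \eqref{BE} has a solution $F=\mu+Wh\ge0$ on $[0,t_*]$ with $\|h(t)\|_\infty\le2\|h_0\|_\infty$. On any time interval, two solutions with the same datum coincide.
\end{lemma}

\begin{proof}
Put $\tilde Q(F)=Q_+(|F|,|F|)-R(F)F$, so that $\tilde Q(\mu)=0$. By \eqref{bilinear} and $\mu\le CW$,
\begin{equation}\label{lip}
|\tilde Q(\mu+Wh_1)-\tilde Q(\mu+Wh_2)|\le CW\big(1+\|h_1\|_\infty+\|h_2\|_\infty\big)\|h_1-h_2\|_\infty .
\end{equation}
Hence, for $c$ small, the map
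\[
h\longmapsto h_0(x-tv,v)+\int_0^tW^{-1}\tilde Q(\mu+Wh)(s,x-(t-s)v,v)\,ds
\]
is a contraction of the closed ball of radius $2\|h_0\|_\infty$ in the bounded Borel functions on $[0,t_*]\times\T^3\times\R^3$. Its fixed point satisfies $(\p_t+v\cdot\nabla_x+R(F))F=Q_+(|F|,|F|)\ge0$. Therefore
\begin{equation}\label{lower}
F(t,x,v)\ge F_0(x-tv,v)\exp\Big\{-\int_0^tR(F)(s,x-(t-s)v,v)\,ds\Big\}\ge0 .
\end{equation}
It follows that $\tilde Q(F)=Q(F,F)$, so $F$ solves \eqref{BE}. The bound \eqref{lip} also holds for $Q$, and with essential suprema. Taking $a=0$ and applying Gronwall's lemma to the difference of two solutions gives uniqueness.
\end{proof}

\end{document}
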